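\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\aplim}{ap-lim}
\DeclareMathOperator*{\esslim}{ess-lim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Structure of non-Euclidean $GBD$ functions]{An elementary proof of the structure theorems for generalized bounded deformation in non-Euclidean settings}
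\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Almi and Tasso on the slicing of the jump set in $GBD_F$. It uses no projection theorem, no integralgeometric measure, and no Korn or Poincar\'e inequality, and it removes the hypotheses of Rigid Interpolation and transversality. We also shorten the proof of their second structure theorem, on the approximate symmetric gradient, and obtain its slicing formula in every direction. Both results follow for one-forms on any Riemannian manifold.
\end{abstract}

\maketitle

\section{Introduction}

Variational models of brittle fracture in linearized elasticity are set in the space $BD$ of functions of bounded deformation~\cite{ACD} or in Dal Maso's larger space $GBD$~\cite{dal}. Much of the theory of these spaces reduces to one dimension, because the jump set and the symmetric gradient of a displacement can be read off from its restrictions to lines. Motivated by the theory of shells, Almi and Tasso~\cite{ATc,AT} replaced lines with the solutions of
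\begin{equation}\label{e:ode}
\ddot\gamma=F(\gamma,\dot\gamma)\,,
\end{equation}
where $F$ is smooth and quadratic in the velocity. Geodesics in a chart are the main example. Their space $GBD_F(\Om)$ consists of the measurable fields $u$ whose slices $t\mapsto u(\gamma(t))\cdot\dot\gamma(t)$ have truncated variation controlled, on average, by one finite measure~$\lambda$.

The main result of~\cite{AT} identifies the jumps of the slices with the slices of the jump set~$J_u$. The difficulty is to show that the jump points of the slices lie on a rectifiable set. In $BD$ this goes through a theorem of Kohn~\cite{Kohn}, based on the Besicovitch--Federer projection theorem, and through the parallelogram argument of Ambrosio, Coscia, and Dal Maso~\cite{ACD}. That approach was extended to $GBD$ in~\cite{dal}. For curved slices, \cite{AT} relies on the criterion of~\cite{ATc}. The criterion rests on Tasso's rectifiability theorem for integralgeometric measures~\cite{Tas22}, and its hypotheses are checked by a weak Poincar\'e inequality, proved under an extra assumption on $F$ called Rigid Interpolation. A more general rectifiability criterion, again of Besicovitch--Federer type, has since appeared in~\cite{Tas25}.

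We prove the slicing theorem (Theorem~\ref{t:jump}) without these tools, for every smooth quadratic~$F$. The proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item Near a typical jump point of a slice, the vector $u$ stays close in measure to a set of at most $2^n$ values. This is the Lebesgue density theorem, applied in $n$ directions (Lemma~\ref{l:finite}).
\item If two different values each occupy a fixed fraction of a ball of radius~$r$, then $\lambda$ gives mass at least $c\,r^{n-1}$ to a comparable ball. To see this, we join the two regions by solutions of~\eqref{e:ode} (Lemma~\ref{l:two}).
\item If the jump times of the slices in a tube of radius $r$ spread over a length $Lr$, then (ii) applies in $L$ balls along the tube. A typical tube has mass $O(r^{n-1})$, so $L$ is bounded. The jump points therefore lie on Lipschitz graphs (Proposition~\ref{p:rect}).
\end{enumerate}
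Thanks to~(i), we compare $u$ only with constants, never with rigid motions. Curvature then contributes an error $O(r)$, which is negligible against a jump of fixed size.

The second structure theorem of~\cite{AT} gives the approximate symmetric gradient. For it (Theorem~\ref{t:grad}) we keep the strategy of~\cite{AT,dal}, which is to differentiate the slices and use the parallelogram identity. We shorten the argument by working with convergence in measure, and we extend the slicing formula from almost every direction to every direction.

Several ingredients have earlier sources. Lemma~\ref{l:delnin} is due to Del Nin~\cite{del}. Lemma~\ref{l:cont} is a signed version of the semicontinuity in~\cite[Proposition~4.15]{AT}, and Lemma~\ref{l:one}(b) is a form of the trace results in~\cite[Section~5]{dal} and~\cite[Proposition~4.10]{ATc}. Translation estimates like~\eqref{e:transl} are standard; see, e.g.,~\cite{CC}. Obtaining Lipschitz pieces from the maximal function of a projected measure is an idea familiar from the rectifiable slices theorem~\cite{AK}, and the dyadic summation in Proposition~\ref{p:rect} is Campanato's~\cite{Cam}. We prove all of these in the form we need, and take only textbook results for granted.

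\subsection*{Outlook}
The proof of Theorem~\ref{t:jump} uses the bound on the slices only for the given family of projections. With $F=0$ and orthogonal projections, it thus also proves the slicing of the jump set in $BD$ and $GBD$. The criterion of~\cite{ATc} covers more general slices, associated with other first order operators, which we do not treat.

\subsection*{Plan of the paper}
Section~\ref{s:prel} fixes the notation and Section~\ref{s:space} defines $GBD_F(\Om)$. Section~\ref{s:slices} contains two lemmas on slices. The structure theorems are proved in Section~\ref{s:structure}, first in $\R^n$ and then on manifolds.

\section{Preliminaries and notation}\label{s:prel}

\subsection{Basic notation}
We assume $n\ge2$, since for $n=1$ everything reduces to $BV$ functions of one variable. Balls in $\R^n$ and $\R^{n-1}$ are written $\B_r(x)$ and $\B'_r(y)$, and $\pi_\xi$ is the orthogonal projection onto~$\xi^\bot$. On $\Sp$ and $\xi^\bot$, ``a.e.''\ refers to~$\HH^{n-1}$. Matrices and quadratic forms carry the operator norm.

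Let $h$ be a $BV_{loc}$ function of one variable. We write $h(t^\pm)$ for its essential one-sided limits, $J_h$ for the set where they differ, and $J^1_h$ for the set where they differ by at least~$1$. The density of the absolutely continuous part of $Dh$ is~$\nabla h$.

We shall use three standard facts.
\begin{enumerate}[label=(S\arabic*),ref=S\arabic*]
\item\label{S1} If $O\subseteq\R^{n-1}\times\R$ is open, $h\in L^1(O)$, and the total variation of $h(y,\cdot)$ is integrable in~$y$, then $\partial_th$ is a finite measure, $\partial_th=\int Dh(y,\cdot)\,\di y$, and $|\partial_th|=\int|Dh(y,\cdot)|\,\di y$ \cite[Section~3.11]{afp}.
\item\label{S2} A Lipschitz graph of codimension one is covered by countably many $C^1$ hypersurfaces, up to an $\HH^{n-1}$-null set \cite[3.1.16]{fed}.
\item\label{S3} If $g_r\to g$ locally in measure and $T_r\to\mathrm{id}$ in $C^1_{loc}$, then $g_r\circ T_r\to g$ locally in measure. This follows from a change of variables and Lusin's theorem.
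\end{enumerate}

\subsection{Jump set and approximate symmetric gradient}
Let $\Om\subseteq\R^n$ be open.

\begin{definition}
A measurable $g\colon\Om\to\R^m$ has \emph{traces} $g^\pm(x)\in\R^m$ at $x$ with respect to $\nu\in\Sp$ if
\[
\aplim_{\substack{z\to x\\ \pm(z-x)\cdot\nu>0}}g(z)=g^\pm(x)\,.
\]
The \emph{jump set} $J_g$ consists of the points where this holds for some $\nu=\nu_g(x)$ with $[g](x):=g^+(x)-g^-(x)\ne0$.
\end{definition}

At a jump point the triple $(g^+,g^-,\nu_g)$ is unique up to exchanging the two sides. The set $J_g$ is Borel and the triple can be chosen Borel (apply \cite[Proposition~3.69]{afp} after composing each component with $\arctan$).

\begin{lemma}[\cite{del}]\label{l:delnin}
The set $J_g$ is covered by countably many Lipschitz graphs.
\end{lemma}

\begin{proof}
We may assume $m=1$. Fix $\alpha\in\mathbb Q$, $k\in\mathbb N$, and $\zeta$ in a countable dense subset of~$\Sp$. Let $S$ be the set of $x$ such that, for all $r<1/k$, the set $\{g>\alpha\}$ fills more than $2/3$ of $\B_{r/4}(x+r\zeta/2)$ and less than $1/3$ of $\B_{r/4}(x-r\zeta/2)$. These countably many sets cover~$J_g$. If $x,x'\in S$ and $0<r:=|x'-x|<1/k$, the balls $\B_{r/4}(x+r\zeta/2)$ and $\B_{r/4}(x'-r\zeta/2)$ share at most $2/3$ of their volume. Hence $(x'-x)/r$ stays a fixed distance away from~$\zeta$, and by symmetry from~$-\zeta$. So every subset of $S$ of diameter less than $1/k$ lies on a Lipschitz graph over~$\zeta^\bot$.
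\end{proof}

\begin{definition}
A matrix $\tilde e(u)(x)\in\mathbb M^{n\times n}_{sym}$ is the \emph{approximate symmetric gradient} of a measurable $u\colon\Om\to\R^n$ at $x$ if
\begin{equation}\label{e:apsym}
\aplim_{z\to x}\frac{(u(z)-u(x))\cdot(z-x)-\tilde e(u)(x)(z-x)\cdot(z-x)}{|z-x|^2}=0\,.
\end{equation}
At most one symmetric matrix has this property.
\end{definition}

\section{The space $GBD_F(\Om)$}\label{s:space}

\subsection{Assumptions on the field $F$}
We only assume that $F\in C^\infty(\R^n\times\R^n;\R^n)$ is a quadratic form in its second variable. Let $\gamma_{x,v}$ be the solution of~\eqref{e:ode} with initial position $x$ and velocity~$v$, and put $\exp_x(v):=\gamma_{x,v}(1)$. By homogeneity, $\gamma_{x,sv}(t)=\gamma_{x,v}(st)$. Hence $D\exp_x(0)$ is the identity, and $\exp_x$ is a diffeomorphism near~$0$, locally uniformly in~$x$.

\subsection{Curvilinear projections}

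\begin{definition}\label{d:proj}
Let $U\subseteq\R^n$ be open and $\xi\in\Sp$. Let $\varphi_\xi$ be a smooth Lipschitz map from a cylinder $\{y+t\xi: y\in\xi^\bot,\ |y|<\rho_1,\ |t|<\rho_2\}$ to $\R^n$ such that
\begin{enumerate}
\item each curve $t\mapsto\varphi_\xi(y+t\xi)$ solves~\eqref{e:ode};
\item $\varphi_\xi\colon\varphi_\xi^{-1}(U)\to U$ is a bi-Lipschitz diffeomorphism, with inverse $\psi_\xi$.
\end{enumerate}
Then $P_\xi:=\pi_\xi\circ\psi_\xi$ is a \emph{curvilinear projection} on~$U$. Its \emph{velocity field} is $X_\xi:=\dot\varphi_\xi\circ\psi_\xi$, where the dot is the derivative in~$t$.

We call $(P_\xi)_{\xi\in\Sp}$ a \emph{family of curvilinear projections} on $U$ if $\rho_1,\rho_2$ do not depend on~$\xi$, the map $(z,\xi)\mapsto\varphi_\xi(z)$ is smooth and Lipschitz, and
\begin{equation}\label{e:diffeo}
\xi\mapsto X_\xi(x)/|X_\xi(x)|\quad\text{is a diffeomorphism of $\Sp$ for every $x\in U$.}
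\end{equation}
\end{definition}

In~\cite{AT} the field $X_\xi$ is written $\xi_\varphi$, and families must also satisfy a transversality condition, which we do not need. The following local construction is the one used in~\cite{ATc,AT}.

\begin{lemma}\label{l:family}
For $x_0\in\R^n$ and $\Lambda>1$ there is a family of curvilinear projections on a ball centered at $x_0$ with $|D\varphi_\xi|\le\Lambda$ and $|D\psi_\xi|\le\Lambda$ for all~$\xi$.
\end{lemma}

\begin{proof}
Put $\varphi_\xi(y+t\xi):=\gamma_{x_0+y,\xi}(t)$. Then $\varphi_\xi(0)=x_0$ and $D\varphi_\xi(0)$ is the identity. By the inverse function theorem and the compactness of $\Sp$, condition~(2) and the bounds hold if we choose first the cylinders and then the ball small enough. Since $X_\xi(x_0)=\xi$, on a small ball the map in~\eqref{e:diffeo} is $C^1$-close to the identity, and hence is a diffeomorphism.
\end{proof}

\subsection{Definition of $GBD_F(\Om)$}
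Given a curvilinear projection on $U\subseteq\Om$, a set $B\subseteq U$, and $u\colon\Om\to\R^n$, we put
\[
B^\xi_y:=\{t:\varphi_\xi(y+t\xi)\in B\}\,,\qquad u_\xi:=u\cdot X_\xi\,,\qquad \hat u^\xi_y(t):=u_\xi(\varphi_\xi(y+t\xi))\,,
\]
for $y\in\xi^\bot$ and $t\in U^\xi_y$. Subsets of $\Om$ are intersected with $U$ before slicing.

\begin{definition}\label{d:gbd}
A measurable $u\colon\Om\to\R^n$ is in $GBD_F(\Om)$ if there is a finite positive Radon measure $\lambda$ on $\Om$ with the following property. For every curvilinear projection $P_\xi$ on an open set $U\subseteq\Om$, we have $\hat u^\xi_y\in BV_{loc}(U^\xi_y)$ for a.e.~$y$, and for all Borel sets $B\subseteq U$
\begin{equation}\label{e:gbd}
\int_{\xi^\bot}\Big(|D\hat u^\xi_y|\big(B^\xi_y\setminus J^1_{\hat u^\xi_y}\big)+\HH^0\big(B^\xi_y\cap J^1_{\hat u^\xi_y}\big)\Big)\di y\le\big(1\vee\|\dot\varphi_\xi\|_\infty\big)^2\,\mathrm{Lip}(P_\xi;U)^{n-1}\lambda(B)\,.
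\end{equation}
\end{definition}

\begin{remark}
The first factor on the right is $\|\dot\varphi_\xi\|_\infty$ in the introduction of~\cite{AT} and $\|\dot\varphi_\xi\|^2_\infty$ in \cite[Definition~4.8]{AT}. Each version implies~\eqref{e:gbd} with the same~$\lambda$, so our results cover both.
\end{remark}

Changing $u$ on a null set changes a.e.\ slice only on a null set. We therefore always take $u$ Borel, and we extend it by zero outside~$\Om$.

\section{Two properties of the slices}\label{s:slices}

Fix $u\in GBD_F(\Om)$ and a family of curvilinear projections. All our statements about a family are local. In the proofs we may thus assume that \emph{$U$ is a ball compactly contained in the domain of the family}, and we do so in all lemmas and propositions from now on. By the implicit function theorem, $\psi_\xi(x)$ and $X_\xi(x)$ are smooth in $(x,\xi)$ near $\overline U\times\Sp$. Their derivatives, as well as $(D\psi_\xi)^{-1}$ and $|X_\xi|^{\pm1}$, are then uniformly bounded. The constants $C,C_0,C_1,\dots$ depend only on $n$, $F$, $U$, and the family, and $C$ may change from line to line. As long as it stays in~$U$, the flow of $X_\xi$ is
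\begin{equation}\label{e:flow}
\Phi^\xi_t(x)=\varphi_\xi(\psi_\xi(x)+t\xi)=\exp_x(tX_\xi(x))\,.
\end{equation}
When $\xi$ is fixed, we identify $y+t\xi$ with $(y,t)\in\R^{n-1}\times\R$.

Let $\mu$ be a $\sigma$-finite Borel measure on $U$ and let $H(x)$ be a Borel family of proper linear subspaces of~$\R^n$. Then~\eqref{e:diffeo} and Fubini's theorem give
\begin{equation}\label{e:generic}
\text{for a.e.\ $\xi\in\Sp$:}\qquad X_\xi(x)\notin H(x)\quad\text{for $\mu$-a.e.\ $x$.}
\end{equation}

We call $N\subseteq U$ \emph{$\xi$-negligible} if $\HH^{n-1}(P_\xi(N))=0$. Every $\HH^{n-1}$-null set is $\xi$-negligible. The jump points of the slices form the set
\[
J^\xi:=\big\{\varphi_\xi(y,t):\hat u^\xi_y\in BV_{loc}(U^\xi_y),\ t\in J_{\hat u^\xi_y}\big\}\,.
\]
Let $\tau:=\frac1\pi\arctan$, so that $|\tau(s)-\tau(s')|\le|s-s'|\wedge1$. Let $\sigma_\xi$ be the push-forward under $\varphi_\xi$ of $\partial_t(\tau\circ u_\xi\circ\varphi_\xi)$. By \eqref{S1} and~\eqref{e:gbd}, it is a signed measure on $U$ with
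\begin{equation}\label{e:sigma}
|\sigma_\xi|(B)=\int_{\xi^\bot}|D(\tau\circ\hat u^\xi_y)|(B^\xi_y)\,\di y\le C\lambda(B)\qquad\text{for Borel $B\subseteq U$.}
\end{equation}
Thus $|\sigma_\xi|$ vanishes on $\xi$-negligible sets. Moreover, since $\tau$ is injective, $|\sigma_\xi|(B)=0$ implies that $B\cap J^\xi$ is $\xi$-negligible.

\begin{lemma}\label{l:cont}
For every Borel set $B\subseteq U$, the map $\xi\mapsto\sigma_\xi(B)$ is continuous.
\end{lemma}

\begin{proof}
For $g\in C^1_c(U)$, the integral
\[
\int_Ug\,\di\sigma_\xi=-\int_U\tau(u\cdot X_\xi)\,(\nabla g\cdot X_\xi)\,|\det D\psi_\xi|\,\di x
\]
is continuous in $\xi$ by dominated convergence. Let $g$ tend to the indicator function of $B$ in $L^1(\lambda)$. By~\eqref{e:sigma}, the integrals converge to $\sigma_\xi(B)$ uniformly in~$\xi$.
\end{proof}

\begin{lemma}\label{l:one}
Let $\xi\in\Sp$.
\begin{enumerate}[label=\rm(\alph*)]
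\item There is a $\xi$-negligible Borel set $Z_\xi$ such that, for every $x=\varphi_\xi(y,t)\in U\setminus Z_\xi$,
\[
\aplim_{z\to x}\,\dist\big(u_\xi(z),\{\hat u^\xi_y(t^-),\hat u^\xi_y(t^+)\}\big)=0\,.
\]
\item Let $\Sigma\subseteq U$ be a $C^1$ hypersurface. At $\HH^{n-1}$-a.e.\ $x=\varphi_\xi(y,t)\in\Sigma$ where $X_\xi$ is not tangent to~$\Sigma$, the function $u_\xi$ has traces $\hat u^\xi_y(t^\pm)$ with respect to the normal $\nu$ of $\Sigma$ satisfying $\nu\cdot X_\xi(x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $I$ be an open interval with rational endpoints and let $W$ be a union of two such intervals. By Fubini's theorem, the set
\[
Y(I,W):=\{y: s\in U^\xi_y\text{ and }\hat u^\xi_y(s)\in W\text{ for a.e.\ }s\in I\}
\]
is Borel. There is a Borel null set $N\subseteq\xi^\bot$ such that every $y\notin N$ has a $BV_{loc}$ slice and is a density point of each $Y(I,W)$ containing it. Put $Z_\xi:=P_\xi^{-1}(N)$. If $y\notin N$ and $W$ contains both $\hat u^\xi_y(t^\pm)$, then $y\in Y(I,W)$ for some $I\ni t$. So $Y(I,W)\times I$ has density one at $(y,t)$, and $\{u_\xi\in W\}$ has density one at~$x$.

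(b) The non-tangential part of $\Sigma$ is a countable union of images under $\varphi_\xi$ of $C^1$ graphs $t=h(y)$. Repeat the argument for the functions $s\mapsto\hat u^\xi_y(h(y)+s)$, with intervals $I$ having $0$ as an endpoint. For a.e.~$y$, it shows that $u_\xi\circ\varphi_\xi$ has the approximate limits $\hat u^\xi_y(h(y)^\pm)$ at $(y,h(y))$ from above and from below the graph. The two sides of $\Sigma$ differ from half-spaces by sets of density zero at~$x$, and the claim follows.
\end{proof}

\section{Structure properties of $GBD_F(\Om)$ and $GBD(\M)$}\label{s:structure}

\subsection{The jump set and its slices in $GBD_F(\Om)$}
The following theorem contains \cite[Theorem~6.6]{AT}.

\begin{theorem}[Slicing of the jump set]\label{t:jump}
Let $u\in GBD_F(\Om)$ and let $(P_\xi)_{\xi\in\Sp}$ be a family of curvilinear projections on an open set $U\subseteq\Om$. Then
\begin{align}
J_{\hat u^\xi_y}&=(J_{u_\xi})^\xi_y\subseteq(J_u)^\xi_y&&\text{for every $\xi\in\Sp$ and a.e.\ $y\in\xi^\bot$,}\label{e:every}\\
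J_{\hat u^\xi_y}&=(J_u)^\xi_y&&\text{for a.e.\ $\xi\in\Sp$ and a.e.\ $y\in\xi^\bot$.}\label{e:ae}
\end{align}
Moreover, for every $\xi$, a.e.\ $y$, and every $t\in(J_{u_\xi})^\xi_y$, the normal $\nu_{u_\xi}$ at $x=\varphi_\xi(y+t\xi)$ can be oriented so that $\nu_{u_\xi}(x)\cdot X_\xi(x)>0$. The traces with respect to it satisfy
\begin{equation}\label{e:traces}
u^\pm(x)\cdot X_\xi(x)=u_\xi^\pm(x)=\hat u^\xi_y(t^\pm)\,.
\end{equation}
\end{theorem}

We first carry out the three steps described in the introduction.

\begin{lemma}[Finitely many values]\label{l:finite}
Let $\xi\in\Sp$. For $|\sigma_\xi|$-a.e.\ $x\in U$ there is a set $V_x\subset\R^n$ with at most $2^n$ elements such that $\aplim_{z\to x}\dist(u(z),V_x)=0$.
\end{lemma}

\begin{proof}
Using~\eqref{e:generic} inductively, choose $\xi_j\to\xi$ so that, for $\lambda$-a.e.~$x$, the vector $X_{\xi_j}(x)$ lies outside the span of any $n-1$ or fewer of its predecessors. At such $x$, any $n$ of these vectors form a basis.

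Let $B$ be a Borel subset of $\bigcap_{j\ge k}Z_{\xi_j}$. Then $\sigma_{\xi_j}(B)=0$ for $j\ge k$, so $\sigma_\xi(B)=0$ by Lemma~\ref{l:cont}. Hence $|\sigma_\xi|(\bigcap_{j\ge k}Z_{\xi_j})=0$ for all~$k$, that is, $|\sigma_\xi|$-a.e.\ $x$ lies outside infinitely many of the sets~$Z_{\xi_j}$.

Since $|\sigma_\xi|\le C\lambda$, for $|\sigma_\xi|$-a.e.\ $x$ we find $\eta_1,\dots,\eta_n$ such that $x\notin\bigcup_iZ_{\eta_i}$ and the matrix $A(z)$ with rows $X_{\eta_i}(z)$ is invertible at $z=x$. By Lemma~\ref{l:one}(a), the distance of $A(z)u(z)=(u_{\eta_i}(z))_i$ from a set $S$ of at most $2^n$ points has approximate limit zero at~$x$. As $A$ is continuous, we can take $V_x:=A(x)^{-1}S$.
\end{proof}

In the next lemma it is important that $\eps$ does not depend on $a$ and~$b$.

\begin{lemma}[The cost of two values]\label{l:two}
There is a constant $C_0$ such that for every $\delta>0$ there is $\eps\in(0,1]$ with the following property. Given $a\ne b$ in $\R^n$, there are $c,r_0>0$ such that
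\[
\lambda(\B_{C_0r}(x))\ge c\,r^{n-1}
\]
whenever $r<r_0$, $\B_{C_0r}(x)\subseteq U$, and both sets
\[
E_a:=\B_r(x)\cap\{|u-a|<\eps|b-a|\}\,,\qquad E_b:=\B_r(x)\cap\{|u-b|<\eps|b-a|\}
\]
have measure at least $\delta r^n$.
\end{lemma}

\begin{proof}
By \eqref{e:diffeo} and~\eqref{e:flow}, there is $C_1\ge\sup|X_\eta|$ such that, for small $r$ and every $p\in\B_r(x)$, the map
\begin{equation}\label{e:polar}
\Sp\times[0,C_1r]\ni(\eta,t)\mapsto\Phi^\eta_t(p)=\exp_p(tX_\eta(p))
\end{equation}
covers $\B_r(x)$. Its Jacobian is at most $Cr^{n-1}$, and its image lies in $\B_{C_0r}(x)$ with $C_0:=1+C_1^2$. Choose $\theta=\theta(n,\delta)>0$ so that every slab of width $2\theta r$ meets $\B_r(x)$ in measure at most $\delta r^n/2$. Put $\eps:=1\wedge\theta/(4C_1^2)$.

Let $T$ be the set of $(p,\eta,t)\in E_a\times\Sp\times[0,C_1r]$ for which $z:=\Phi^\eta_t(p)$ satisfies
\[
z\in E_b\qquad\text{and}\qquad|(z-p)\cdot(b-a)|\ge\theta r|b-a|\,.
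\]
For each $p\in E_a$, the points $z$ with these two properties have measure at least $\delta r^n/2$. By the area formula for~\eqref{e:polar}, $T$ has measure at least $\delta^2r^{n+1}/C$.

On $T$ we have $z-p=tX_\eta(p)+O(r^2)$ and $X_\eta(z)=X_\eta(p)+O(r)$. Allowing the $O(r)$ terms to depend on $a$ and $b$, we get
\[
|u_\eta(z)-u_\eta(p)|\ge|(b-a)\cdot X_\eta(p)|-2C_1\eps|b-a|-O(r)\ge\frac{\theta}{2C_1}|b-a|-O(r)\,.
\]
Also, $|u_\eta(z)|$ and $|u_\eta(p)|$ are at most $C(|a|+|b|)$. So for small $r$ we have $|\tau(u_\eta(z))-\tau(u_\eta(p))|\ge c'$ on~$T$, where $c'>0$ does not depend on $x$ or~$r$.

On the other hand, the increment of $\tau\circ\hat u^\eta_y$ between $s$ and $s+t$ is at most its variation on $[s,s+t]$, for a.e.\ $y$ and a.e.\ $s\in(\B_r(x))^\eta_y$. Integrating in $s$ and $y$ and using~\eqref{e:sigma}, we obtain
\begin{equation}\label{e:transl}
\int_{\B_r(x)}\big|\tau(u_\eta(\Phi^\eta_t(p)))-\tau(u_\eta(p))\big|\,\di p\le Ct\,\lambda(\B_{C_0r}(x))
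\end{equation}
for all $\eta\in\Sp$ and $t\in[0,C_1r]$. Integration in $(\eta,t)$ gives $c'\delta^2r^{n+1}\le Cr^2\lambda(\B_{C_0r}(x))$.
\end{proof}

\begin{proposition}\label{p:rect}
For every $\xi\in\Sp$, the set $J^\xi$ is covered by countably many $C^1$ hypersurfaces, up to a $\xi$-negligible set.
\end{proposition}

\begin{proof}
Replacing $u$ with $-u$, we see that it suffices to treat upward jumps. We first fix the constants. Let $\kappa:=2^{-n-2}$. A cylinder $Q=\B'_r(y)\times(s,s+r)\subseteq\psi_\xi(U)$ is mapped by $\varphi_\xi$ into the ball of radius $C_2r$ around the image of its center. Choose $\delta>0$, independent of~$Q$, so that every set filling a fraction $2^{-n-1}\kappa$ of $Q$ has an image of measure at least $\delta(C_2r)^n$. Let $\eps$ be given by Lemma~\ref{l:two}, and recall that $|X_\xi|\le C_1$.

\smallskip
\emph{Step 1: reduction to a continuous graph.} Take rationals $s_0<s_1$ and $\alpha<\beta$, and a set $V\subset\mathbb Q^n$ with at most $2^n$ elements. Put
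\[
\rho:=\frac{\eps(\beta-\alpha)}{4C_1}\,,\qquad G:=\{z\in U:\dist(u(z),V)<\rho\}\,.
\]
Let $Y$ be the set of $y$ with $[s_0,s_1]\subset U^\xi_y$ for which there is $f(y)\in(s_0,s_1)$ such that
\begin{equation}\label{e:step}
\hat u^\xi_y<\alpha\ \text{ a.e.\ in }(s_0,f(y))\,,\qquad\hat u^\xi_y>\beta\ \text{ a.e.\ in }(f(y),s_1)\,,
\end{equation}
and $G$ has density one at $\varphi_\xi(y,f(y))$. Necessarily $f(y)=s_0+\LL^1((s_0,s_1)\cap\{\hat u^\xi_y<\alpha\})$, so $f$ and $Y$ are Borel by Fubini's theorem.

The conclusion of Lemma~\ref{l:finite} holds on $J^\xi$ outside a $\xi$-negligible set. Each upward jump point $x$ where it holds has the form $\varphi_\xi(y,f(y))$, $y\in Y$, for one of the countably many choices above. Indeed, choose $\alpha,\beta$ strictly between the one-sided limits, then $s_0,s_1$, and then $V$ close to~$V_x$.

By the theorems of Lusin and Egorov, $Y$ is, up to a null set, a countable union of compact sets $K$ such that $f|_K$ is continuous and
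\begin{equation}\label{e:unif}
\lim_{r\searrow0}\ \sup_{y\in K}\ r^{-n}\LL^n\big(\B_r(\varphi_\xi(y,f(y)))\setminus G\big)=0\,.
\end{equation}
Fix such a $K$. By~\eqref{S2}, it is enough to cover almost all of $K$ by countably many sets on which $f$ is Lipschitz.

\smallskip
\emph{Step 2: the spread of $f$ in a tube.} By Lebesgue's differentiation theorem, a.e.\ $y\in K$ is a density point of $K$ and satisfies
\[
\Theta(y):=\sup_{r>0}\,r^{1-n}\lambda\big(P_\xi^{-1}(\B'_r(y))\big)<\infty\,.
\]
Fix such a $y$, and let $r$ be so small that $K$ misses at most a fraction $\kappa$ of $\B'_r(y)$. Let $m^-$ be the least $m$ such that $K\cap\{f\le m\}$ fills at least a fraction $\kappa$ of $\B'_r(y)$. Let $m^+$ be the greatest $m$ such that $K\cap\{f\ge m\}$ does so. Both numbers belong to the compact set $f(K\cap\overline{\B'_r(y)})$. Setting $I_r(y):=[m^-,m^+]$, we have that
\begin{equation}\label{e:most}
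K\cap\{f\in I_r(y)\}\quad\text{misses at most a fraction $3\kappa$ of $\B'_r(y)$.}
\end{equation}
We claim that there is an integer $L=L(y)$ such that
\begin{equation}\label{e:spread}
\LL^1(I_r(y))\le Lr\qquad\text{for all small $r$.}
\end{equation}

Fix $L$ and suppose that $m^+-m^->Lr$ for some arbitrarily small values of~$r$. For these $r$ consider the cylinders
\[
Q_i:=\B'_r(y)\times\big(m^-+(i-1)r,\,m^-+ir\big)\,,\qquad i=1,\dots,L\,.
\]
They lie within distance $(L+2)r$ of a point of the graph of~$f|_K$, which is a compact subset of $\psi_\xi(U)$. For small $r$ they are therefore contained in $\psi_\xi(U)$ and, by~\eqref{e:unif}, $\psi_\xi(G)$ misses at most a fraction $\kappa/2$ of each.

By~\eqref{e:step}, a.e.\ in $Q_i$ we have $u_\xi\circ\varphi_\xi<\alpha$ over $K\cap\{f\ge m^+\}$ and $u_\xi\circ\varphi_\xi>\beta$ over $K\cap\{f\le m^-\}$. Each of these two regions fills at least a fraction $\kappa$ of~$Q_i$. Hence there are $a,b\in V$, depending on $i$ and $r$, such that the preimages under $\varphi_\xi$ of
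\[
\{u_\xi<\alpha,\ |u-a|<\rho\}\qquad\text{and}\qquad\{u_\xi>\beta,\ |u-b|<\rho\}
\]
each fill at least a fraction $2^{-n-1}\kappa$ of~$Q_i$. Comparing one point of each set in $\varphi_\xi(Q_i)$, we find
\[
\beta-\alpha\le C_1|b-a|+2C_1\rho+C|b|r\,.
\]
Since $2C_1\rho\le(\beta-\alpha)/2$, for small $r$ this gives $|b-a|\ge(\beta-\alpha)/(4C_1)$, that is, $\rho\le\eps|b-a|$.

Let $x_i$ be the image of the center of~$Q_i$. For small $r$, Lemma~\ref{l:two} applies in $\B_{C_2r}(x_i)$ and yields $\lambda(\B_{C_0C_2r}(x_i))\ge c\,r^{n-1}$. As $V$ is finite, $c>0$ can be taken independent of $i$, $r$, and~$L$. The balls $\B_{C_0C_2r}(x_i)$ lie in $P_\xi^{-1}(\B'_{Cr}(y))$, and they overlap at most $C$ times because $|x_i-x_j|\ge|i-j|r/C$. Summing over $i$, we obtain
\[
c\,L\le C\,\Theta(y)\,.
\]
So~\eqref{e:spread} holds for any $L>C\,\Theta(y)/c$.

\smallskip
\emph{Step 3: Lipschitz pieces.} Let $K_L$ be the set of $y\in K$ for which $I_r(y)$ is defined and has length at most $Lr$ for all $r\le1/L$. By Step~2 these sets cover almost all of~$K$.

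Let $y,y'\in K_L$ and $|y-y'|\le r\le1/(2L)$. Then $\B'_r(y')\subseteq\B'_{2r}(y)$. Since $3\kappa(1+2^{n-1})<1$, by~\eqref{e:most} there is a point of $K\cap\B'_r(y')$ at which $f$ belongs to both $I_r(y')$ and $I_{2r}(y)$. Thus
\begin{equation}\label{e:meet}
I_r(y')\cap I_{2r}(y)\ne\emptyset\,.
\end{equation}
In particular, for $r\le1/L$ consecutive intervals of the sequence $I_{2^{-k}r}(y)$ meet. These intervals shrink to $f(y)$, as $f|_K$ is continuous. Summing their lengths, we see that all points of $I_r(y)$ are within $2Lr$ of~$f(y)$. Now~\eqref{e:meet} with $r=|y-y'|$ gives $|f(y)-f(y')|\le6L|y-y'|$. Hence $f$ is Lipschitz on every subset of $K_L$ of diameter at most $1/(2L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:jump}]
Let $\Sigma\subseteq U$ be a $C^1$ hypersurface, and apply Lemma~\ref{l:one}(b) to a countable dense set of directions. By~\eqref{e:diffeo}, at each $x\in\Sigma$ there are $n$ of these directions whose velocities are linearly independent and not tangent to~$\Sigma$. Inverting the matrix of these velocities, we see that $u$ has traces with respect to the normal at $\HH^{n-1}$-a.e.\ point of~$\Sigma$.

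Now fix $\xi$. The Jacobian of $P_\xi|_\Sigma$ vanishes where $X_\xi$ is tangent to~$\Sigma$, so these points form a $\xi$-negligible set by the area formula. By Lemma~\ref{l:one}(b), \eqref{e:traces} therefore holds on $\Sigma$ outside a $\xi$-negligible set, for the normal $\nu$ with $\nu\cdot X_\xi>0$.

By Proposition~\ref{p:rect}, Lemma~\ref{l:delnin}, and~\eqref{S2}, countably many such hypersurfaces cover $J^\xi\cup J_{u_\xi}\cup(J_u\cap U)$ up to a $\xi$-negligible set. A point at which traces exist is a jump point exactly when they differ. Hence, up to $\xi$-negligible sets,
\begin{equation}\label{e:sets}
J^\xi=J_{u_\xi}=\{x\in J_u\cap U:[u](x)\cdot X_\xi(x)\ne0\}\,.
\end{equation}
This proves \eqref{e:every} and the statement on traces.

Finally, $\HH^{n-1}$ is $\sigma$-finite on $J_u$ by Lemma~\ref{l:delnin}. Apply~\eqref{e:generic} to this measure with $H(x)=[u](x)^\bot$. For a.e.~$\xi$, the last set in~\eqref{e:sets} then differs from $J_u\cap U$ by an $\HH^{n-1}$-null set, which gives~\eqref{e:ae}.
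\end{proof}

\subsection{The approximate symmetric gradient in $GBD_F(\Om)$}
The next theorem contains \cite[Theorem~6.9]{AT}.

\begin{theorem}[Approximate symmetric gradient]\label{t:grad}
Let $u\in GBD_F(\Om)$. Then $\tilde e(u)$ exists a.e.\ in~$\Om$. The field of symmetric matrices $e(u)$ defined by
\begin{equation}\label{e:eu}
e(u)(x)v\cdot v:=\tilde e(u)(x)v\cdot v+u(x)\cdot F(x,v)\qquad\text{for $v\in\R^n$}
\end{equation}
is integrable, and $\int_B|e(u)|\,\di x\le\lambda(B)$ for all Borel sets $B\subseteq\Om$. For every family of curvilinear projections on an open set $U\subseteq\Om$ and every $\xi\in\Sp$,
\begin{equation}\label{e:gradslice}
\nabla\hat u^\xi_y(t)=\big(e(u)X_\xi\cdot X_\xi\big)(\varphi_\xi(y+t\xi))\qquad\text{for a.e.\ $y\in\xi^\bot$ and a.e.\ $t\in U^\xi_y$.}
\end{equation}
\end{theorem}

\begin{remark}
The statement in~\cite{AT} has the opposite sign in front of $u\cdot F$. The sign in~\eqref{e:eu} is the one used in the proof there, and the one that the chain rule gives for smooth~$u$.
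\end{remark}

We need a measurable version of the Jordan--von Neumann characterization of quadratic forms.

\begin{lemma}\label{l:quad}
If $h\colon\R^n\to\R$ is measurable and $h(v+w)+h(v-w)=2h(v)+2h(w)$ for a.e.\ $(v,w)$, then $h$ agrees a.e.\ with a quadratic form.
\end{lemma}

\begin{proof}
Given $R>0$, choose $k$ with $\LL^n(\B_{2R}(0)\cap\{|h|>k\})<\LL^n(\B_R(0))/3$. For a.e.\ $v\in\B_R(0)$ there is $w\in\B_R(0)$ such that the identity holds and $|h|\le k$ at $w$ and $v\pm w$. Thus $|h(v)|\le2k$, and $h\in L^\infty_{loc}$. If $h_1$ is a mollification of~$h$, convolving the identity in $v$ gives $2h(w)=h_1(w)+h_1(-w)-2h_1(0)$ for a.e.~$w$. So $h$ has a smooth representative, which satisfies the identity everywhere. This representative vanishes at $0$ and is even. Differentiating twice in $w$ at $w=0$ shows that its Hessian is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:grad}]
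We work with an arbitrary family on a ball $U$ as in Section~\ref{s:slices}. By Lemma~\ref{l:family}, countably many such balls cover~$\Om$.

\smallskip
\emph{Step 1: difference quotients.} For $x\in U$, $v\in\R^n$, and small $r>0$, put
\[
q_r(x,v):=\frac{u(\gamma_{x,v}(r))\cdot\dot\gamma_{x,v}(r)-u(x)\cdot v}{r}\,,\qquad\Delta_r(x,v):=\frac{(u(x+rv)-u(x))\cdot v}{r}\,.
\]
Let $q(x,v):=\esslim_{r\searrow0}q_r(x,v)$ where this essential limit exists and is finite, and $q(x,v):=0$ elsewhere. By Fubini's theorem, $q$ and the set where the limit exists are Borel. Since $q_r(x,sv)=s^2q_{rs}(x,v)$ for $s>0$, the function $q(x,\cdot)$ is positively $2$-homogeneous.

By~\eqref{e:flow}, $q_r(x,X_\xi(x))$ is a difference quotient of the slice through~$x$. A $BV_{loc}$ function of one variable has a representative that is differentiable a.e. Hence, for every $\xi$ and a.e.\ $x=\varphi_\xi(y,t)$, the limit exists at $(x,X_\xi(x))$ and
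\begin{equation}\label{e:qslice}
q(x,X_\xi(x))=\nabla\hat u^\xi_y(t)\,.
\end{equation}
By Fubini's theorem and~\eqref{e:diffeo}, for a.e.\ $x$ the limit exists for a.e.\ unit vector~$v$. For such $v$, the functions $s\mapsto q_r(x,sv)=s^2q_{rs}(x,v)$ converge in $L^\infty$ on bounded subintervals of $(0,\infty)$. Using polar coordinates, we conclude that
\begin{equation}\label{e:qconv}
q_r(x,\cdot)\to q(x,\cdot)\quad\text{locally in measure, for a.e.\ $x\in U$.}
\end{equation}

Let $x$ be such a point at which $u$ is also approximately continuous. The maps $T_r(v):=(\gamma_{x,v}(r)-x)/r$ and their local inverses tend to the identity in $C^1_{loc}$. By Taylor's formula, locally uniformly in~$v$,
\[
v=T_r(v)-\tfrac r2F(x,v)+O(r^2)\,,\qquad\dot\gamma_{x,v}(r)=T_r(v)+\tfrac r2F(x,v)+O(r^2)\,.
\]
With $z:=x+rT_r(v)$, this gives
\[
q_r(x,v)=\Delta_r(x,T_r(v))+\tfrac12\big(u(z)+u(x)\big)\cdot F(x,v)+O(r)\big(|u(z)|+|u(x)|\big)\,.
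\]
By~\eqref{S3}, $u(z)\to u(x)$ locally in measure as a function of~$v$. Using~\eqref{e:qconv} and \eqref{S3} again, we obtain
\begin{equation}\label{e:dconv}
\Delta_r(x,\cdot)\to\tilde q(x,\cdot):=q(x,\cdot)-u(x)\cdot F(x,\cdot)\quad\text{locally in measure.}
\end{equation}

\smallskip
\emph{Step 2: the limit is quadratic.} By dominated convergence, $\Delta_r\to\tilde q$ locally in measure on $U\times\R^n$. Expanding both sides, one checks that
\begin{multline*}
\Delta_r(x,v+w)+\Delta_r(x+rw,v-w)\\
=\Delta_r(x,v)+\Delta_r(x+rw,v)+\Delta_r(x,w)+\Delta_r(x+rv,w)\,.
\end{multline*}
By~\eqref{S3} we can pass to the limit in measure in the variables $(x,v,w)$. For a.e.~$x$, Lemma~\ref{l:quad} then shows that $\tilde q(x,v)=S(x)v\cdot v$ for a.e.~$v$, with $S(x)$ symmetric. The entries of $S(x)$ are integrals of $\tilde q(x,\cdot)$ against fixed test functions, so $S$ is measurable.

Dividing~\eqref{e:dconv} by $|v|^2$ and setting $z=x+rv$, we get~\eqref{e:apsym} with $\tilde e(u)(x)=S(x)$. In particular, $S$ does not depend on the family, and
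\begin{equation}\label{e:qe}
q(x,v)=e(u)(x)v\cdot v\qquad\text{for a.e.\ $(x,v)\in U\times\R^n$.}
\end{equation}
By homogeneity, \eqref{e:diffeo}, and~\eqref{e:qslice}, formula~\eqref{e:gradslice} follows for a.e.~$\xi$.

\smallskip
\emph{Step 3: the bound.} Let $\ell$ be the density of the absolutely continuous part of~$\lambda$, and take a family from Lemma~\ref{l:family}. For a.e.~$\xi$, \eqref{e:gbd} and~\eqref{e:gradslice} give
\[
\int_B|e(u)X_\xi\cdot X_\xi|\,|\det D\psi_\xi|\,\di x\le\Lambda^{n+1}\lambda(B)\qquad\text{for Borel $B\subseteq U$.}
\]
Thus $|e(u)X_\xi\cdot X_\xi|\le\Lambda^{2n+3}|X_\xi|^2\ell$ a.e.\ in~$U$. Using a countable dense set of such $\xi$ and~\eqref{e:diffeo}, we get $|e(u)|\le\Lambda^{2n+3}\ell$ a.e.\ in~$U$. For each $\Lambda>1$ these balls cover~$\Om$, so $|e(u)|\le\ell$ a.e.\ in~$\Om$.

\smallskip
\emph{Step 4: every direction.} We return to an arbitrary family. Let $N$ be a Lebesgue null Borel set carrying the singular part of~$\lambda$, and let $\xi\in\Sp$. By~\eqref{e:sigma}, $\sigma_\xi$ is absolutely continuous on $U\setminus N$. By~\eqref{S1} and the uniqueness of disintegration, for a.e.\ $y$ the measure $D(\tau\circ\hat u^\xi_y)$ is then absolutely continuous outside the null set~$N^\xi_y$. Together with~\eqref{e:qslice}, this gives
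\[
\sigma_\xi(B)=\int_B\tau'(u_\xi)\,q(x,X_\xi(x))\,|\det D\psi_\xi|\,\di x\qquad\text{for Borel $B\subseteq U\setminus N$.}
\]
For a.e.~$\xi$, the same identity holds with $e(u)X_\xi\cdot X_\xi$ in place of $q(x,X_\xi(x))$. Both sides of the new identity are continuous in~$\xi$, by Lemma~\ref{l:cont} and Step~3, so it holds for every~$\xi$. Comparing the two identities and using $\tau'>0$, we obtain~\eqref{e:gradslice}.
\end{proof}

\subsection{The jump set and the approximate symmetric gradient in $GBD(\M)$}
Let $(\M,g)$ be an $n$-dimensional Riemannian manifold. We recall the setting of~\cite{AT}. Curvilinear projections on $\M$ are defined as in Definition~\ref{d:proj}, with geodesics as curves. A family of them is one that becomes a family in the sense of Definition~\ref{d:proj} in charts. For a measurable one-form~$\omega$, put $\omega_\xi:=\langle\omega,X_\xi\rangle$ and $\hat\omega^\xi_y(t):=\omega_\xi(\varphi_\xi(y+t\xi))$. The space $GBD(\M)$ is given by Definition~\ref{d:gbd}, with speeds and Lipschitz constants measured by~$g$.

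A point $p$ belongs to $J_\omega$ if the coefficients of $\omega$ in normal coordinates at $p$ jump at the origin, and traces are taken in the same coordinates. A quadratic form $e(\omega)(p)$ on $\mathrm T_p\M$ is the approximate symmetric gradient of $\omega$ at $p$ if
\begin{equation}\label{e:apsymM}
\aplim_{v\to0}\frac{\langle\omega(\exp_pv),\di(\exp_p)_v\,v\rangle-\langle\omega(p),v\rangle-e(\omega)(p)(v)}{|v|_p^2}=0\,.
\end{equation}
The following theorem contains \cite[Theorems~6.16 and~6.17]{AT}.

\begin{theorem}
Let $\omega\in GBD(\M)$. Then $J_\omega$ is countably $(n-1)$-rectifiable, $e(\omega)$ exists $\HH^n$-a.e., and $\int_\M|e(\omega)|\,\di\HH^n\le\lambda(\M)$. For every family of curvilinear projections on an open subset of~$\M$, the conclusions of Theorem~\ref{t:jump} and formula~\eqref{e:gradslice} hold for~$\omega$, with $\langle\omega^\pm,X_\xi\rangle$ and $e(\omega)(X_\xi)$ in place of $u^\pm\cdot X_\xi$ and $e(u)X_\xi\cdot X_\xi$.
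\end{theorem}

\begin{proof}
Fix $\Lambda>1$ and cover $\M$ by countably many small $\Lambda$-bi-Lipschitz charts $\chi\colon W\to\Om$. In one of them, let $u$ be the vector of coefficients of~$\omega$, and let $F_k(x,v):=-\sum_{i,j}\Gamma^k_{ij}(x)v_iv_j$. After shrinking the chart, we may assume that the Christoffel symbols $\Gamma^k_{ij}$ extend smoothly to~$\R^n$. In~$\Om$, the solutions of~\eqref{e:ode} are the geodesics, and the slices of $u$ are those of~$\omega$.

Every curvilinear projection in $\Om$ comes from one on $\M$ after we restrict its parametrization to a small cylinder and translate the parameters. Since~\eqref{e:gbd} is an inequality between measures, it can be checked locally. Hence $u\in GBD_F(\Om)$, with the measure $\Lambda^{n+1}\chi_\sharp\lambda$.

A change of chart composes $u$ with a diffeomorphism and multiplies it by a smooth invertible matrix. Therefore $\chi(J_\omega\cap W)=J_u$, and normals and traces correspond. The same holds for $\omega_\xi$ and~$u_\xi$. The assertions on jumps now follow from Lemma~\ref{l:delnin} and Theorem~\ref{t:jump}.

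In coordinates, with $x=\chi(p)$, the difference of the first two terms in the numerator of~\eqref{e:apsymM}, evaluated at~$rv$, is $r^2q_r(x,v)$. By \eqref{e:qconv} and~\eqref{e:qe}, \eqref{e:apsymM} holds for a.e.\ $p$ with $e(\omega)(p)(v)=e(u)(x)v\cdot v$. Theorem~\ref{t:grad} gives the slicing formula, and also $\int_B|e(\omega)|\,\di\HH^n\le\Lambda^{2n+3}\lambda(B)$ for Borel sets $B\subseteq W$. We sum over a Borel partition of $\M$ subordinate to the charts and let $\Lambda\searrow1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATc} S.~Almi and E.~Tasso, \emph{A general criterion for jump set slicing and applications}, arXiv:2212.09822 (2022).

\bibitem{AT} S.~Almi and E.~Tasso, \emph{Generalized bounded deformation in non-Euclidean settings}, arXiv:2304.11372 (2023).

\bibitem{ACD} L.~Ambrosio, A.~Coscia, and G.~Dal Maso, \emph{Fine properties of functions with bounded deformation}, Arch. Rational Mech. Anal., 139 (1997), pp.~201--238.

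\bibitem{afp} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, New York, 2000.

\bibitem{AK} L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces}, Acta Math., 185 (2000), pp.~1--80.

\bibitem{Cam} S.~Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa (3), 17 (1963), pp.~175--188.

\bibitem{CC} A.~Chambolle and V.~Crismale, \emph{A characterization of generalized functions of bounded deformation}, arXiv:2502.10861 (2025).

\bibitem{dal} G.~Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc., 15 (2013), pp.~1943--1997.

\bibitem{del} G.~Del Nin, \emph{Rectifiability of the jump set of locally integrable functions}, arXiv:2001.04675 (2020).

\bibitem{fed} H.~Federer, \emph{Geometric measure theory}, Springer, New York, 1969.

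\bibitem{Kohn} R.~V. Kohn, \emph{New estimates for deformations in terms of their strains}, PhD thesis, Princeton University, 1979.

\bibitem{Tas22} E.~Tasso, \emph{Rectifiability of a class of integralgeometric measures and applications}, arXiv:2206.14044 (2022).

\bibitem{Tas25} E.~Tasso, \emph{Besicovitch--Federer projection theorem for measures}, arXiv:2511.12636 (2025).

\end{thebibliography}

\end{document}
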